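\documentclass{amsart}
\usepackage{amssymb}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[colorlinks]{hyperref}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\x{\underline X}
\newcommand\uu{\underline U}
\newcommand\vv{\underline V}
\newcommand\g{\underline g}
\newcommand\gh{\widehat{\underline g}}
\newcommand\al\alpha
\newcommand\be\beta
\newcommand\ga\gamma
\newcommand\de\delta
\newcommand\ep\varepsilon
\newcommand\la\lambda
\newcommand\La\Lambda
\newcommand\ph\varphi
\newcommand\si\sigma
\newcommand\ta\tau
\newcommand\om\omega
\newcommand\cC{\mathcal C}
\newcommand\cM{\mathcal M}
\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fd{\mathfrak d}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\DeclareMathOperator\hess{Hess}
\DeclareMathOperator\diag{diag}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
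\newtheorem{main}[thm]{Main Theorem}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{df}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}

\title[Lasserre relaxations and degenerate curvature]
{On the exactness of Lasserre relaxations for\\convex sets with degenerate curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $S\subseteq\R^n$ be a convex body described by an Archimedean system of polynomial inequalities. By a theorem of Kriel and Schweighofer, the system has an exact Lasserre relaxation if each defining polynomial is strictly quasiconcave at its zeros in $S$ or has a sums of squares certificate of concavity on $S$. We weaken strict quasiconcavity, in every dimension, to a condition that allows the curvature to vanish.

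For $n\le3$, this yields a characterization with no curvature hypothesis. If the active gradients are linearly independent at each point of $S$, then the system of all products of the constraints has an exact Lasserre relaxation if and only if the gradient of each constraint is constant on every segment of $S$ on which that constraint vanishes. In particular, a single inequality defining a nonsingular convex body in $\R^3$ always has an exact Lasserre relaxation. The bound on the dimension is optimal: both statements fail for every $n\ge4$.
\end{abstract}

\maketitle

\section{Introduction}

\noindent
Let $n$ be a positive integer. We write $\R[\x]$ for the ring of real polynomials in $\x=(X_1,\dots,X_n)$ and $\R[\x]_d$ for its subspace of polynomials of degree at most $d$. The real zero set of $g\in\R[\x]$ is $Z(g)$. A \emph{segment} is the convex hull of two distinct points. To a tuple $\g=(g_1,\dots,g_m)\in\R[\x]^m$, we attach the set
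\[S(\g):=\{x\in\R^n\mid g_1(x)\ge0,\dots,g_m(x)\ge0\}.\]
We call $\g$ \emph{regular} if, for each $x\in S(\g)$, the gradients $\nabla g_i(x)$ with $g_i(x)=0$ are linearly independent. This is the usual linear independence constraint qualification. For $E\subseteq\{1,\dots,m\}$, put $g_E:=\prod_{k\in E}g_k$. The tuple $\gh$ of all $g_E$ with $E\ne\emptyset$ describes the same set as $\g$, and $\gh=\g$ if $m=1$.

\bigskip\noindent
With $g_0:=1$, let $M_d(\g)$ consist of the finite sums of polynomials $p^2g_i$ where $p\in\R[\x]$, $0\le i\le m$ and $\deg(p^2g_i)\le d$. The \emph{degree $d$ Lasserre relaxation} \cite{las} is
\[S_d(\g):=\{(L(X_1),\dots,L(X_n))\mid L\in\R[\x]_d^*,\ L(1)=1,\ L\ge0\text{ on }M_d(\g)\}.\]
This is an explicit projection of a spectrahedron, and it contains $S(\g)$. One says that $\g$ \emph{has an exact Lasserre relaxation} if $S_d(\g)=S(\g)$ for some $d$. For the rest of the introduction, let $S:=S(\g)$ be compact and convex with nonempty interior. Exactness then forces $M(\g):=\bigcup_dM_d(\g)$ to be \emph{Archimedean}, that is, to contain $N-\sum_iX_i^2$ for some $N$.

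\bigskip\noindent
The first sufficient conditions for exactness are due to Lasserre \cite{las} and to Helton and Nie \cite{hn1,hn2}. The strongest published one we know of is the theorem of Kriel and Schweighofer \cite[Main Theorem 4.8]{ks1}: it suffices that $M(\g)$ be Archimedean and that each $g_i$ be $\g$-sos-concave or strictly quasiconcave on $S\cap Z(g_i)$ (see Definition \ref{dfqc}). Their later article \cite{ks2} treats convex hulls of nonconvex sets, again under strict quasiconcavity, and is weaker for convex $S$. Recent work such as \cite{dl,hua} concerns finite convergence for a given objective, whereas exactness asks for one degree that serves all linear objectives. Obstructions to exactness were found by Netzer, Plaumann and Schweighofer \cite{nps} and by Gouveia and Netzer \cite{gn}. They come from non-exposed faces and from tangent lines entering the set. None of these results decides whether a nonsingular convex surface with a few points of zero curvature has an exact Lasserre relaxation.

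\bigskip\noindent
Our Main Theorem \ref{mainthm} and Theorem \ref{four} say the following.
\begin{itemize}
\item In every dimension, strict quasiconcavity can be weakened to \emph{sos-quasiconcavity} (Definition \ref{dfsosqc}) together with a condition on segments. This contains the theorem of Kriel and Schweighofer. It also admits every constraint that involves at most three of the variables and is concave near $S$.
\item If $n\le3$ and $\g$ is regular, then $\gh$ has an exact Lasserre relaxation \emph{if and only if} each $\nabla g_i$ is constant on each segment in $S\cap Z(g_i)$. The condition is void if $S$ is strictly convex, in particular if $m=1$.
\item For every $n\ge4$, this characterization is false, even for a single polynomial that is concave near $S$.
\end{itemize}
The products in the second statement cannot be omitted, see Example \ref{products}. We do not estimate the degree at which exactness occurs, and for systems that are not regular we give only sufficient conditions.

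\bigskip\noindent
From \cite{las,hn1,ks1} we take the reduction to tangent hyperplanes by Lagrange multipliers, and the idea of recovering $g_i$ on a segment from its second derivative. In \cite{hn1,ks1}, the next step is a Positivstellensatz for positive \emph{definite} matrix polynomials, which is not available when the curvature vanishes. Instead, we treat both endpoints of the segment as variables and argue by Noetherian induction on the support of a quadratic module (Theorem \ref{induction}). In a maximal counterexample, all error terms turn out to be nilpotent and can be absorbed. The dimension enters only when we construct certificates of sos-quasiconcavity: for $n=3$, the second fundamental form lives on a surface, where positive semidefinite quadratic forms are locally sums of squares.

\section{Reminder on sums of squares}

\noindent
This section gathers the tools from real algebra. Rings are commutative and contain $\R$, and \emph{sos} stands for ``sum of squares''.

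\begin{df}
A subset $P$ of a ring $A$ is a \emph{quadratic module} if $1\in P$, $P+P\subseteq P$ and $a^2P\subseteq P$ for all $a\in A$. It is a \emph{preordering} if also $PP\subseteq P$. Its \emph{support} is the ideal $P\cap-P$.
\end{df}

\noindent
Thus $M(\g)$ is the quadratic module and $M(\gh)$ the preordering generated by $\g$. The next two theorems can be found in \cite{mar}.

\begin{thm}[Putinar \cite{put}, Schmüdgen \cite{scm}]\label{putinar}
If $M(\g)$ is Archimedean, then it contains every polynomial that is positive on $S(\g)$. If $S(\g)$ is compact, then $M(\gh)$ is Archimedean.
\end{thm}

\begin{thm}[Krivine, Stengle]\label{stengle}\
\begin{enumerate}[(a)]
\item Let $\fa$ be an ideal of $\R[\x]$. If $h\in\R[\x]$ vanishes at all zeros of $\fa$ in $S(\g)$, then $h^{2N}+p\in\fa$ for some $N\in\N$ and $p\in M(\gh)$.
\item Let $Q$ be a preordering of a ring $A$ and $a\in A$. If $\ph(a)>0$ for every homomorphism $\ph$ from $A$ to an ordered field with $\ph\ge0$ on $Q$, then $pa=1+p'$ for some $p,p'\in Q$.
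\end{enumerate}
\end{thm}

\begin{pro}[{\cite[Proposition 3.1]{nps}}]\label{duality}
Let $S(\g)$ be convex with nonempty interior and $d\ge1$. Then $S_d(\g)=S(\g)$ if and only if $M_d(\g)$ contains every $f\in\R[\x]_1$ that is nonnegative on $S(\g)$.
\end{pro}

\begin{rem}\label{bump}
If $K\subseteq\R^n$ is compact and $\Omega\supseteq K$ is open, there is $b\in\R[\x]$ with $b>0$ on $K$ and $S(b)\subseteq\Omega$. Indeed, let $K$ lie in the open ball of radius $\rho$ around $0$. Let the polynomial $p$ approximate, on the closed ball, a continuous function that is $0$ on $K$ and $2$ off $\Omega$. Then take $b:=1-p^2-(\sum_iX_i^2/\rho^2)^N$ with $N$ large.
\end{rem}

\begin{lem}\label{radical}
Let $P$ be a quadratic module with support $J$.
\begin{enumerate}[(a)]
\item If $p,q\in P$ and $p+q\in\sqrt J$, then $p,q\in\sqrt J$.
\item If $\ep\in\R_{>0}$ and $h\in\sqrt J$, then $(\ep+h)P\subseteq P$.
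\end{enumerate}
\end{lem}

\begin{proof}
(a) Choose an odd $N$ with $(p+q)^N\in J$. Each $p^jq^{N-j}$ has exactly one odd exponent and so lies in $P$. Hence all terms of the binomial expansion lie in $J$.

(b) The binomial series for $\sqrt{\ep+h}$ terminates modulo $J$, so $\ep+h$ is a square modulo $J$.
\end{proof}

\noindent
The next lemma is the classical lattice argument behind purity for quadratic spaces in dimension two, compare \cite{cs}.

\begin{lem}\label{lattice}
Let $R$ be a regular local ring of dimension at most $2$ with fraction field $F$. Equip $F^N$ with the form $\langle y,z\rangle:=\sum_je_jy_jz_j$ where $e_j\in R^\times$. Call an $R$-submodule $L\subseteq F^N$ \emph{integral} if $\langle L,L\rangle\subseteq R$. Then every finitely generated integral $L$ lies in the $R$-span of an orthogonal basis $w_1,\dots,w_N$ of $F^N$ with $\langle w_j,w_j\rangle\in R^\times$.
\end{lem}

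\begin{proof}
We may assume $R\ne F$. After adding $cR^N$ for a suitable $c\in R\setminus\{0\}$, we may also assume that $L$ spans $F^N$. All integral modules containing $L$ lie in the finitely generated module $\{y\mid\langle y,L\rangle\subseteq R\}$, so we can enlarge $L$ to a maximal integral module. Let $\fp$ run through the primes of height one. The reflexive hull $\bigcap_\fp L_\fp$ is integral because $R=\bigcap_\fp R_\fp$. Thus $L$ is reflexive. As $R$ is regular local of dimension at most $2$, $L$ is free.

Fix $\fp$ and a uniformizer $\pi$ of $R_\fp$. The module $L_\fp$ is maximal integral over $R_\fp$: if $L_\fp+R_\fp y$ is integral over $R_\fp$, then $L+Rsy$ is integral for some $s\in R\setminus\fp$, whence $y\in L_\fp$. Choose an orthogonal basis of $L_\fp$. For each basis vector $z$, the value $\langle z,z\rangle$ has valuation $0$ or $1$, since otherwise we could adjoin $z/\pi$. Let $z_1,\dots,z_r$ be those of valuation $1$, say $\langle z_j,z_j\rangle=\pi\eta_j$. The diagonal form with entries $\overline\eta_1,\dots,\overline\eta_r$ over $R_\fp/(\pi)$ represents the second residue of the Witt class of $F^N$ \cite[Chapter IV, \S1]{mh}. This residue is zero since the $e_j$ are units. If $r>0$, the diagonal form is therefore isotropic. We then find a combination $y\in L_\fp\setminus\pi L_\fp$ of the $z_j$ with $\langle y,y\rangle\in(\pi^2)$ and $\langle y,L_\fp\rangle\subseteq(\pi)$, and we could adjoin $y/\pi$. Hence $r=0$.

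So the Gram determinant of $L$ lies in no prime of height one and is a unit. A unimodular symmetric form over a local ring containing $\frac12$ has an orthogonal basis.
\end{proof}

\noindent
For forms of rank one and $Q=\sum R^2$, the following is contained in a theorem of Scheiderer \cite{s1}. See \cite{frs} for related results on forms of higher rank.

\begin{pro}\label{local}
Let $R$ be a regular local ring of dimension at most $2$ with residue field $\R$ and fraction field $F$. Let $Q$ be a preordering of $R$ generated by elements with positive residue. Let $q$ be a quadratic form over $R$ that is positive semidefinite for every ordering of $F$ containing $Q$. Then $q=\sum_jp_j\mu_j^2$ with $p_j\in Q$ and linear forms $\mu_j$ over $R$.
\end{pro}

\begin{proof}
Diagonalize $q$ over $F$. By Artin--Schreier theory, the diagonal entries lie in the preordering of $F$ generated by $Q$. So $q=\sum_{j=1}^Ne_j\la_j^2$ with $e_j\in Q\cap R^\times$ and linear forms $\la_j$ over $F$. The values of $(\la_1,\dots,\la_N)$ on vectors over $R$ form a finitely generated integral module. Lemma \ref{lattice} gives $q=\sum_jp_j\mu_j^2$ with linear forms $\mu_j$ over $R$ and units $p_j=\langle w_j,w_j\rangle$. These units are positive for every ordering of $F$ containing $Q$.

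Let $\ph$ be a homomorphism from $R$ to an ordered field with $\ph\ge0$ on $Q$. Since $R_{\ker\ph}$ is regular, the Baer--Krull theorem yields an ordering of $F$ in which each $a\in R\setminus\ker\ph$ has the sign of $\ph(a)$. It contains $Q$ because the generators of $Q$ are units. Hence $\ph(p_j)>0$. By Theorem \ref{stengle}(b), $pp_j=1+p'$ with $p,p'\in Q$. The residue of $p'$ is nonnegative, so $p$ is a unit and $p_j=p(1+p')/p^2\in Q$.
\end{proof}

\section{Certificates for quasiconcavity}

\noindent
Let $\vv=(V_1,\dots,V_n)$ be new variables, read as a column vector. We begin with the two notions used in \cite{ks1} and a weak variant of the first.

\begin{df}\label{dfqc}
A polynomial $g$ is \emph{strictly quasiconcave} on $K\subseteq\R^n$ if $v^\top(\hess g(x))v<0$ for all $x\in K$ and $v\ne0$ with $\nabla g(x)^\top v=0$. It is \emph{weakly quasiconcave} on $K$ if this holds with ``$\le$'' in place of ``$<$''. It is \emph{$\g$-sos-concave} if $-\vv^\top(\hess g)\vv$ is a finite sum of terms $g_kc^2$ where $0\le k\le m$ and $c$ is a linear form in $\vv$ over $\R[\x]$.
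\end{df}

\noindent
Our new notion asks for a certificate only on the tangent spaces of $Z(g)$, and it allows denominators.

\begin{df}\label{dfsosqc}
Let $K\subseteq Z(g)$ be compact. We call $g$ \emph{$\g$-sos-quasiconcave} on $K$ if $\nabla g$ has no zero on $K$ and there is an identity
\begin{equation}\label{cert}
a\,\vv^\top(\hess g)\vv+\sum_{j=1}^rb_j\,g_{E_j}c_j^2=\om\,(\nabla g)^\top\vv+\be g.
\end{equation}
Here $a,b_j\in\R[\x]$ are positive on $K$, $E_j\subseteq\{1,\dots,m\}$, the $c_j$ and $\om$ are linear forms in $\vv$ over $\R[\x]$, and $\be$ is a quadratic form in $\vv$ over $\R[\x]$. If all $E_j$ can be chosen empty, we call $g$ \emph{sos-quasiconcave} on $K$.
\end{df}

\begin{pro}\label{auto}
In (a) and (b), let $K\subseteq Z(g)$ be a compact set on which $\nabla g$ has no zero.
\begin{enumerate}[(a)]
\item If $g$ is strictly quasiconcave on $K$, then it is sos-quasiconcave on $K$.
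\item If $g$ involves at most three variables and is weakly quasiconcave on $\Omega\cap Z(g)$ for some open $\Omega\supseteq K$, then it is sos-quasiconcave on $K$.
\item If $n\le3$, $\g$ is regular and $S(\g)$ is compact and convex, then each $g_i$ is $\g$-sos-quasiconcave on $S(\g)\cap Z(g_i)$.
\end{enumerate}
\end{pro}

\begin{proof}
(a) By compactness, $G:=\la\nabla g(\nabla g)^\top-\hess g$ is positive definite on $K$ for large $\la$. Let $\Delta_0=1,\Delta_1,\dots,\Delta_n$ be its leading principal minors. Completing squares gives $\vv^\top G\vv=\sum_jc_j^2/(\Delta_{j-1}\Delta_j)$ with linear forms $c_j$ over $\R[\x]$. Multiply by $a:=\Delta_1\dotsm\Delta_n$.

(c) Put $g:=g_i$ and $K:=S(\g)\cap Z(g)$. We first show that $g$ is weakly quasiconcave on $K$. By regularity, the points at which no other $g_k$ vanishes are dense in $K$, and the tangent spaces vary continuously. So it suffices to consider such a point $u$. If $\nabla g(u)^\top v=0$ and $v^\top(\hess g(u))v>0$, then $u\pm sv$ are interior points of $S(\g)$ for small $s>0$. Then so is $u$, which contradicts $g(u)=0$ and $\nabla g(u)\ne0$.

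Now let $u\in K$ be arbitrary, and let $R$ be the localization of $\R[\x]/(g)$ at $u$. It is regular of dimension $n-1\le2$. The other constraints that vanish at $u$, say $h_1,\dots,h_s$, are part of a regular system of parameters of $R$. Hence
\[R':=R[Y_1,\dots,Y_s]/(Y_1^2-h_1,\dots,Y_s^2-h_s)\]
is regular local of the same dimension with residue field $\R$. Let $Q$ be its preordering generated by the $g_k$ with $g_k(u)>0$. Some partial derivative of $g$ is a unit in $R$, so we can eliminate one of the variables $\vv$ by the equation $(\nabla g)^\top\vv=0$. This turns $-\vv^\top(\hess g)\vv$ into a quadratic form $q$ over $R$.

For each ordering of the fraction field of $R'$ that contains $Q$, we have $g=0$ and $g_k\ge0$ for all $k$. By the first paragraph and Tarski's transfer principle, $q$ is positive semidefinite for this ordering. By Proposition \ref{local}, $q$ is a sum of terms $g_E\mu^2$ with linear forms $\mu$ over $R'$. Expand $\mu=\sum_IY_I\mu_I$ in the $R$-basis of $R'$ formed by the squarefree monomials $Y_I$. The coefficient of $1$ in $\mu^2$ is $\sum_I(\prod_{l\in I}h_l)\mu_I^2$. Thus $q$ is a sum of terms $g_E\mu^2$ with linear forms $\mu$ over $R$. Clearing denominators, we get a relation
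\[a_u^2\,\vv^\top(\hess g)\vv+\sum_jg_{E_j}c_j^2\in(g,(\nabla g)^\top\vv)\]
in $\R[\x,\vv]$ with $a_u\in\R[\x]$ and $a_u(u)\ne0$. Finitely many $a_u$ have no common zero on $K$. Add the corresponding relations and take the part of degree two in $\vv$.

(b) After projecting $K$ and $\Omega$, we may assume $n\le3$. Choose $b$ as in Remark \ref{bump}. Repeat the last two paragraphs with $R':=R$ and with $Q$ generated by $b$. This gives \eqref{cert} with $E_j=\emptyset$ and $b_j\in\{1,b\}$.
\end{proof}

\noindent
For $u\in S(\g)\cap Z(g_i)$, we write $\ell_{i,u}:=\nabla g_i(u)^\top(\x-u)$.

\begin{lem}\label{kkt}
Let $S:=S(\g)$ be convex with an interior point $o$. Let $u\in S$ and $I:=\{i\mid g_i(u)=0\}$.
\begin{enumerate}[(a)]
\item For $i\in I$, we have $\ell_{i,u}\ge0$ on $S$, and $\ell_{i,u}(o)>0$ if $\nabla g_i(u)\ne0$.
\item If $\nabla g_i(u)\ne0$ for all $i\in I$, then each $f\in\R[\x]_1$ with $f\ge0$ on $S$ and $f(u)=0$ is a nonnegative linear combination of the $\ell_{i,u}$ with $i\in I$.
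\item If $i\in I$ and $g_i\ne0$ is concave on $S$ or strictly quasiconcave at $u$, then $\nabla g_i(u)\ne0$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), differentiate $g_i(u+t(x-u))\ge0$ at $t=0$ for $x\in S$, and note that a nonconstant linear polynomial has no interior minimum. In (b), the direction $o-u$ verifies the Mangasarian--Fromovitz condition by (a), so the Karush--Kuhn--Tucker theorem applies. In (c), $\nabla g_i(u)=0$ would give $g_i\le0$ on $S$ near $u$. Then $g_i$ would vanish on a nonempty open set.
\end{proof}

\noindent
We now turn to segments in the boundary. They impose a necessary condition.

\begin{pro}\label{necessary}
Let $\g$ be regular and let $S:=S(\g)$ be convex with nonempty interior. Suppose that $M(\gh)$ contains every $f\in\R[\x]_1$ with $f\ge0$ on $S$. Then each $\nabla g_i$ is constant on each segment in $S\cap Z(g_i)$.
\end{pro}

\begin{proof}
It suffices to treat a subsegment $\Sigma$ on which each $g_k$ either vanishes identically ($k\in I$) or has no zero ($k\notin I$). Fix $u\in\Sigma$ and write $\ell_{i,u}=\sum_E\si_Eg_E$ with sos $\si_E$. Since $\ell_{i,u}$ vanishes on $\Sigma$, so does each $\si_Eg_E$, and hence each $g_E\nabla\si_E$. The polynomials $\la_k:=\sum_{E\ni k}\si_Eg_{E\setminus\{k\}}$ are nonnegative on $\Sigma$ and vanish there if $k\notin I$. Taking gradients, we obtain
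\[\nabla g_i(u)=\sum_{k\in I}\la_k(y)\nabla g_k(y)\qquad(y\in\Sigma).\]
For $k\in I$, the polynomial $\ell_{k,y}$ vanishes at $u$. Lemma \ref{kkt} therefore gives $\nabla g_k(y)=\sum_{l\in I}\mu_{kl}(y)\nabla g_l(u)$ with $\mu_{kl}(y)\ge0$. By regularity, these coefficients are unique, and $\mu_{kk}(y)>0$ for $y$ near $u$. Comparing the coefficients of $\nabla g_k(u)$ shows $\la_k(y)=0$ for $k\ne i$ and such $y$. Thus $\nabla g_i(u)=\la_i(y)\nabla g_i(y)$ holds identically on the line through $\Sigma$. The left side is a nonzero constant, so both polynomial factors on the right are constant.
\end{proof}

\noindent
Conversely, a constant gradient makes the error terms of a certificate vanish.

\begin{lem}\label{segment}
Let $g=g_i$ satisfy \eqref{cert}. Let $\Sigma\subseteq Z(g)$ be a segment with direction $v$ on which all $b_j$ are positive and $\nabla g$ is constant and nonzero. Suppose that all $E_j$ are empty, or that $\g$ is regular, $\Sigma\subseteq S(\g)$ and $i\notin E_j$ for all $j$. Then $\om$, $\be$ and all $c_j^2g_{E_j\setminus\{k\}}$ with $k\in E_j$ vanish on $\Sigma\times\{v\}$.
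\end{lem}

\begin{proof}
We evaluate everything at a point of $\Sigma\times\{v\}$. There $g$ and $(\nabla g)^\top\vv$ vanish. So do $(\hess g)\vv$ and the $\x$-gradient of $\vv^\top(\hess g)\vv$, since these are the first two derivatives of $\nabla g$ in direction $v$. By \eqref{cert}, each of the nonnegative terms $g_{E_j}c_j^2$ vanishes, and hence so does $g_{E_j}c_j$. The $\vv$-gradient of \eqref{cert} now reads $0=\om\nabla g$, so $\om=0$. The $\x$-gradient reads
\[\be\nabla g_i=\sum_{k\ne i}\theta_k\nabla g_k\qquad\text{where}\qquad\theta_k:=\sum_{j:\,k\in E_j}b_jc_j^2g_{E_j\setminus\{k\}}.\]
If all $E_j$ are empty, we are done. Otherwise $\theta_kg_k=0$, so only gradients of vanishing constraints occur. Regularity gives $\be=0$ and $\theta_k=0$. The summands of $\theta_k$ are nonnegative and therefore vanish.
\end{proof}

\section{The main result}

\noindent
Up to and including Theorem \ref{exact}, let $S:=S(\g)$ be compact and convex with an interior point $o$. We treat two situations at once.
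\begin{enumerate}
\item[(A)] $M(\g)$ is Archimedean, and there is an open $\Omega\supseteq S$ such that each $g_i$ is of one of the following types.
\begin{itemize}
\item \emph{Type 1:} $g_i$ is $\g$-sos-concave.
\item \emph{Type 2:} $g_i$ is sos-quasiconcave on $S\cap Z(g_i)$, and $\nabla g_i$ is constant on each segment in $\Omega\cap Z(g_i)$.
\end{itemize}
\item[(B)] $\g$ is regular, and each $g_i$ is of the following type.
\begin{itemize}
\item \emph{Type 3:} $g_i$ is $\g$-sos-quasiconcave on $S\cap Z(g_i)$, and $\nabla g_i$ is constant on each segment in $S\cap Z(g_i)$.
\end{itemize}
\end{enumerate}
We discard those $g_i$ that are zero. Then $\nabla g_i$ has no zero on $S\cap Z(g_i)$, by definition or by Lemma \ref{kkt}(c). For each $i$, we fix an identity \eqref{cert} for $g=g_i$, without indicating $i$ in its data. For Type 1, we take $a=b_j=1$, $\om=\be=0$ and $|E_j|\le1$. For Type 2, all $E_j$ are empty. For Type 3, we arrange $i\notin E_j$ by changing $\be$. Adding large multiples of $g_i$ to $a$ and the $b_j$ in Types 2 and 3, and changing $\be$ again, we make $a$ and the $b_j$ positive on $S$. In (A), we shrink $\Omega$ so that it is convex, all $b_j$ are positive on $\Omega$, and $\nabla g_i$ has no zero on $\Omega\cap Z(g_i)$.

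\begin{notation}
Let $\uu=(U_1,\dots,U_n)$ and $T$ be new variables. Let $A$ be the Noetherian ring of all fractions $p/q$ where $p\in\R[\x,\uu]$ and $q\in\R[\uu]$ has no zero on $S$. Let $\cM\subseteq A$ be generated by all $g_k(\x)$ and $g_k(\uu)$, as a quadratic module in (A) and as a preordering in (B). Since $p/q=pq/q^2$, Theorem \ref{putinar} shows:
\begin{equation}\label{pos}
\text{$\cM$ contains every element of $A$ that is positive on $S\times S$.}
\end{equation}
For $h\in\R[\x,\vv]$, put
\[\widetilde h:=h(\uu+T(\x-\uu),\x-\uu)\in A[T].\]
Write $\ga_k:=\widetilde g_k$ and $\ga_E:=\widetilde g_E$, and let $\fa_k\subseteq A$ be the ideal generated by the coefficients of $\ga_k$. With primes denoting derivatives in $T$, the identity \eqref{cert} becomes
\begin{equation}\label{ode}
\widetilde a\,\ga_i''+\sum_j\widetilde b_j\,\ga_{E_j}\widetilde c_j^{\,2}=\widetilde\om\,\ga_i'+\widetilde\be\,\ga_i.
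\end{equation}
Fix $D\ge2$ with $\deg g_k\le D$ for all $k$. By \eqref{ode} and the convexity and compactness of $S$, there is $C>0$ such that each $\ga_k$, specialized at any point of $S\times S$, lies in
\[\Gamma:=\{\ga\in\R[T]_D\mid\ga\ge0\text{ and }\ga''\le C(\ga+|\ga'|)\text{ on }[0,1]\}.\]
Let $\cC$ be the set of linear forms on $\R[T]_D$ that are positive on $\Gamma\setminus\{0\}$. We extend them $A$-linearly to polynomials of degree at most $D$ over $A$.
\end{notation}

\begin{lem}\label{cone}\
\begin{enumerate}[(a)]
\item $\cC$ is open. It contains $\ga\mapsto\ga(t)$ for $0<t<1$, and $\ga\mapsto\ga'(0)+N\ga(0)$ for large $N$.
\item For each $\La\in\cC$, there are arbitrarily large finite sets $\Theta\subseteq(0,1)$ admitting positive reals $\al_0,\al_1,\rho_t$ such that
\begin{equation}\label{quad}
\La(\ga)=\al_0\ga(0)+\al_1\ga(1)-\sum_{t\in\Theta}\rho_t\ga''(t)\qquad(\ga\in\R[T]_D).
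\end{equation}
\end{enumerate}
\end{lem}

\begin{proof}
(a) The set $\Gamma$ is closed and stable under positive scalars. Its intersection with a unit sphere is compact, so $\cC$ is open. A nonzero $\ga\in\Gamma$ has no zero $t_0\in[0,1]$ of order $r\ge2$. Otherwise, as $t\to t_0$ in $[0,1]$, the value $\ga''(t)$ would be asymptotic to a positive multiple of $|t-t_0|^{r-2}$, while $\ga(t)+|\ga'(t)|=O(|t-t_0|^{r-1})$. Hence $\ga>0$ on $(0,1)$, and $\ga'(0)>0$ if $\ga(0)=0$. Compactness gives $N$.

(b) The set $\Gamma$ contains every $\ga\in\R[T]_D$ that is nonnegative and concave on $[0,1]$. So $\al_0:=\La(1-T)$ and $\al_1:=\La(T)$ are positive. For $\eta\in\R[T]_{D-2}$, let $G\eta$ be the polynomial with $(G\eta)''=-\eta$ that vanishes at $0$ and $1$. Then
\[\ga=\ga(0)(1-T)+\ga(1)T-G\ga''.\]
The form $\La\circ G$ is positive at each $\eta\ne0$ that is nonnegative on $[0,1]$. By duality, it is an interior point of the closure of the convex cone generated by the evaluations at points of $(0,1)$. It is therefore an interior point of that cone itself. It stays in the cone after we subtract small positive multiples of any finitely many of these evaluations.
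\end{proof}

\begin{df}
A quadratic module $P$ of $A$ is \emph{admissible} if $\cM\subseteq P$ and, in situation (B), also $\cM P\subseteq P$. It is \emph{$k$-good} if $\La(\ga_k)\in P$ for all $\La\in\cC$, and \emph{good} if it is $k$-good for all $k$.
\end{df}

\noindent
Adding an ideal preserves admissibility. Our aim is to show that $\cM$ is good, and the next lemma provides the induction step. Its part (a) is a version of a reduction used by Scheiderer and Marshall, see \cite{s2} and \cite[Chapter 9]{mar}.

\begin{lem}\label{absorb}
Let $P$ be admissible.
\begin{enumerate}[(a)]
\item If $f\in A$ is nonnegative on $S\times S$ and $f\in P+Af^2$, then $f\in P$.
\item If $P+\fa_k^2$ is $k$-good, then $P$ is $k$-good.
\end{enumerate}
\end{lem}

\begin{proof}
(a) After scaling, $f\le1$ on $S\times S$. By \eqref{pos}, we have $f+Nf^2\in P$ for some integer $N\ge1$. Define $q\in\R[T]$ by $(1-T)^{2N}(1+NT)=1-Tq$. Then $q(0)=N$, and $1-tq(t)\le e^{-Nt}<1$ for $0<t\le1$. So $q(f)\in\cM$ by \eqref{pos}, and
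\[f=(1-f)^{2N}(f+Nf^2)+f^2q(f)\in P.\]

(b) Let $\La\in\cC$ and $f:=\La(\ga_k)$. Then $f\ge0$ on $S\times S$, and $\fa_k$ vanishes at the zeros of $f$ in $S\times S$. By (a), it suffices to show $f\in P':=P+Af^2$. For $h\in\fa_k$ and large $N$, the element $1+h+Nf^2$ is positive on $S\times S$. Therefore $1+\fa_k\subseteq P'$.

Since $\cC$ is open, we can write $\La=\La_0+\dots+\La_D$ where the $\La_j\in\cC$ form a basis of $\R[T]_D^*$. The elements $f_j:=\La_j(\ga_k)$ generate $\fa_k$. Put $\mu:=\sum_jf_j^2$. The identity $2hf_jf_l=(hf_j+f_l)^2-h^2f_j^2-f_l^2$ and \eqref{pos} show that each element of $\fa_k^2$ lies in $\cM$ after adding a large multiple of $\mu$. By hypothesis, there is thus $N>0$ with
\[p_j:=f_j+N\mu\in P\cap\fa_k\qquad(0\le j\le D).\]
With $\la:=(D+1)N+1$, we have
\[f=\sum_jp_j(1-\la p_j)+\Big(\la\sum_jp_j^2-(\la-1)\mu\Big).\]
Here $p_j(1-\la p_j)=(1-\la p_j)^2p_j+\la p_j^2(1-\la p_j)\in P'$. Moreover, $\sum_jp_j^2=\mu(1+2Nf+(D+1)N^2\mu)$, so the last bracket lies in $\mu(1+\fa_k)\subseteq P'$.
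\end{proof}

\begin{thm}\label{induction}
Every admissible quadratic module is good.
\end{thm}

\begin{proof}
Suppose not. Since $A$ is Noetherian, there is a counterexample $P$ whose support $J$ is maximal among the supports of counterexamples. Then $J\ne A$. Put
\[\fn:=\sqrt J\qquad\text{and}\qquad I:=\{k\mid\fa_k^2\subseteq J\}.\]
Let $p$ be a square in situation (A), or any element of $P$ in situation (B). Then $(P:p):=\{h\in A\mid ph\in P\}$ is admissible with support $(J:p)\supseteq J$. If $p\in\fn$, this inclusion is strict, and so $(P:p)$ is good.

\medskip\noindent
\textbf{The indices outside $I$.} Let $k\notin I$, and let $P'$ be admissible with support containing $J$. The support of $P'+\fa_k^2$ contains $J$ strictly, so $P'$ is $k$-good by Lemma \ref{absorb}(b). In particular, $P$ is $k$-good. Taking $P'=(P:\ga_{E\setminus\{k\}}(t))$ for $k\in E$, we also get by induction on $|E|$ that
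\begin{equation}\label{outside}
\ga_E(t)\in P\qquad\text{if $E\cap I=\emptyset$ and $0<t<1$,}
\end{equation}
where $|E|\le1$ is assumed in (A). Now fix $i$ such that $P$ is not $i$-good. Then $i\in I$, so $\fa_i\subseteq\fn$. From here on, \eqref{cert} and \eqref{ode} refer to this $i$.

\medskip\noindent
\textbf{The error terms are nilpotent modulo $J$.} We claim that
\begin{equation}\label{nil}
\widetilde\om,\ \widetilde\be,\ \widetilde c_j^{\,2}\ga_{E_j\setminus\{k\}}\in\fn[T]\qquad\text{for all $j$ and all $k\in E_j$.}
\end{equation}

For Type 3, let $Q$ be the preordering of $\R[\x,\uu]$ generated by all $g_k(\x)$ and $g_k(\uu)$, and put $W:=S\times S$. For Type 2, use Remark \ref{bump} to choose $b\in\R[\x,\uu]$ with $b>0$ on $S\times S$ and $W:=S(b)\subseteq\Omega\times\Omega$, and let $Q$ be the preordering $M(b)$. In both cases $Q\subseteq\cM$. Let $h$ be a coefficient of one of the polynomials in \eqref{nil}. Then $h$ vanishes at each $(x,u)\in W$ at which all coefficients of $\ga_i$ vanish. This follows from Lemma \ref{segment} if $x\ne u$, and from homogeneity in $\vv$ if $x=u$. Theorem \ref{stengle}(a) gives $h^{2N}+p\in\fa_i\subseteq\fn$ with $p\in Q$. So $h\in\fn$ by Lemma \ref{radical}(a).

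For Type 1, we have $\om=\be=0$ and
\begin{equation}\label{conc}
\vv^\top(\hess g_i)\vv=-\sum_jg_{E_j}c_j^2.
\end{equation}
For $0<t<1$, this gives $\sum_j\ga_{E_j}(t)\widetilde c_j(t)^2=-\ga_i''(t)\in\fn$. The summands with $E_j\cap I\ne\emptyset$ lie in $\fn$, and the others lie in $P$ by \eqref{outside}. By Lemma \ref{radical}(a), all of them lie in $\fn$. Since $\fn$ is radical and $t$ was arbitrary, $\ga_{E_j}\widetilde c_j\in\fn[T]$. The $\vv$-gradient of \eqref{conc} now shows $(\widetilde{\nabla g_i})'\equiv0$ modulo $\fn[T]$. Its $\x$-gradient then gives
\[\sum_j\widetilde c_j^{\,2}\,\widetilde{\nabla g_{E_j}}\equiv-(\widetilde{\nabla g_i})''\equiv0.\]
Recall that $|E_j|\le1$. By Lemma \ref{kkt}(a), there are $N,\ep>0$ such that all the polynomials $d_j:=(\nabla g_{E_j})^\top(o-\x)+Ng_{E_j}$ exceed $\ep$ on $S$. For $0<t<1$, we have shown that $\sum_j\widetilde c_j(t)^2\widetilde d_j(t)\in\fn$, and $\widetilde d_j(t)-\ep\in\cM$ by \eqref{pos}. Lemma \ref{radical}(a) yields $\widetilde c_j(t)\in\fn$ for all $j$. This proves \eqref{nil}.

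\medskip\noindent
\textbf{The main terms lie in $P$.} Put $m_j:=\ga_{E_j}\widetilde c_j^{\,2}$. We claim that $m_j(t)\in P$ for $0<t<1$. If $E_j\cap I=\emptyset$, use \eqref{outside}. If $E_j\cap I=\{k\}$, then $p:=\widetilde c_j(t)^2\ga_{E_j\setminus\{k\}}(t)$ lies in $P\cap\fn$ by \eqref{outside} and \eqref{nil}, and it is a square in (A). So $(P:p)$ is good, whence $m_j(t)=p\ga_k(t)\in P$. Finally, let $E_j$ contain two distinct $k,l\in I$. The identity $\pm2yz=(y\pm z)^2-y^2-z^2$ shows $\fa_k\fa_l\subseteq J$, so $m_j(t)\in J$.

\medskip\noindent
\textbf{Conclusion.} Let $\La\in\cC$, and write it as in \eqref{quad} with $|\Theta|>\deg m_j$ for all $j$. We show $\La(\ga_i)\in P$, which contradicts the choice of $i$. Note that $\ga_i(0)=g_i(\uu)$ and $\ga_i(1)=g_i(\x)$ lie in $P$. For Type 1, we have $-\ga_i''(t)=\sum_jm_j(t)\in P$ and are done.

For Types 2 and 3, let $\fb$ be the ideal generated by all $m_j(t)$ with $t\in\Theta$, and put $\fd:=\fb+(\ga_i(0),\ga_i(1))$. By interpolation, $m_j\in\fb[T]$. By \eqref{ode} and \eqref{nil}, the coefficients of $\widetilde a\ga_i''$ lie in $\fb+\fn\fa_i$. So do those of $\ga_i''$, because the constant coefficient $a(\uu)$ of $\widetilde a$ is a unit of $A$. Hence $\fa_i\subseteq\fd+\fn\fa_i$. A power of $\fn$ lies in $J$, so iteration gives $\fa_i\subseteq\fd+J$. Modulo $\fn\fd+J$, we thus have for each $s\in\Theta$
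\[-\widetilde a(s)\ga_i''(s)\equiv\sum_j\widetilde b_j(s)m_j(s)\qquad\text{and}\qquad-\ga_i''(s)\equiv\sum_{j,t}h_{sjt}m_j(t),\]
where $t$ runs through $\Theta$ and the $h_{sjt}\in A$ are fixed. Let $e_s\in\R[\x,\uu]$ approximate $1/\widetilde a(s)$ uniformly on $S\times S$. Multiply the first congruence by $e_s$ and the second by $1-e_s\widetilde a(s)$, add them, and insert the result into \eqref{quad}. We obtain
\[\La(\ga_i)\equiv\al_0\ga_i(0)+\al_1\ga_i(1)+\sum_{j,t}r_{jt}m_j(t)\pmod{\fn\fd+J},\]
where $r_{jt}\in A$ is as close as we wish to $\rho_t\widetilde b_j(t)/\widetilde a(t)$ on $S\times S$. By \eqref{pos}, we can therefore achieve $r_{jt}-\ep\in\cM$ for some $\ep>0$. For suitable $\nu_0,\nu_1,\nu_{jt}\in\fn$, the element $\La(\ga_i)$ is congruent modulo $J$ to
\[(\al_0+\nu_0)\ga_i(0)+(\al_1+\nu_1)\ga_i(1)+\sum_{j,t}(\ep+\nu_{jt})m_j(t)+\sum_{j,t}(r_{jt}-\ep)m_j(t).\]
The last sum lies in $P$, because $m_j(t)$ is a square for Type 2 and $\cM P\subseteq P$ for Type 3. The other terms lie in $P$ by Lemma \ref{radical}(b).
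\end{proof}

\begin{thm}\label{exact}
In situation (A), $\g$ has an exact Lasserre relaxation. In situation (B), $\gh$ has an exact Lasserre relaxation.
\end{thm}

\begin{proof}
By Theorem \ref{induction} and Lemma \ref{cone}(a), there is $N$ with $\ga_i'(0)+N\ga_i(0)\in\cM$ for all $i$. Fix a representation of each of these elements in terms of the generators of $\cM$. Substituting $u\in S\cap Z(g_i)$ for $\uu$ shows that $\ell_{i,u}$ lies in $M_d(\g)$ in (A) and in $M_d(\gh)$ in (B), with $d$ independent of $i$ and $u$. Now let $f\in\R[\x]_1$ be nonnegative on $S$, and let $u$ minimize $f$ on $S$. By Lemma \ref{kkt}(b), $f$ is a nonnegative combination of $1$ and the $\ell_{i,u}$. Apply Proposition \ref{duality}.
\end{proof}

\begin{rem}
We have treated Type 1 from scratch for the following reason. In \cite{ks1} (version of January 29, 2018), it is handled by Lemma 2.12. That lemma asserts that $\int_0^1\int_0^tP(u+s(\x-u))\,ds\,dt$ lies in the truncated matricial quadratic module of $\g$ whenever $P$ does and $u\in\R^n$. This is true for $m=0$. But for $n=m=1$, $g_1=P=X_1$ and $u=-1$, the integral is $(X_1-2)/6\notin M(X_1)$. Our proof does not use that lemma.
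\end{rem}

\begin{main}\label{mainthm}
Let $\g\in\R[\x]^m$ be such that $S:=S(\g)$ is compact and convex with nonempty interior.
\begin{enumerate}[(a)]
\item Let $M(\g)$ be Archimedean, and let each $g_i$ satisfy one of the following conditions:
\begin{enumerate}[(1)]
\item $g_i$ is $\g$-sos-concave;
\item $g_i$ is strictly quasiconcave on $S\cap Z(g_i)$;
\item $g_i$ involves at most three of the variables and is concave on a neighborhood of $S$;
\item $g_i$ is sos-quasiconcave on $S\cap Z(g_i)$, and for some open $\Omega\supseteq S$, the gradient $\nabla g_i$ is constant on each segment in $\Omega\cap Z(g_i)$.
\end{enumerate}
Then $\g$ has an exact Lasserre relaxation.
\item Let $n\le3$ and let $\g$ be regular. Then the following are equivalent:
\begin{enumerate}[(i)]
\item $\gh$ has an exact Lasserre relaxation.
\item $M(\gh)$ contains every $f\in\R[\x]_1$ that is nonnegative on $S$.
\item For each $i$, the gradient $\nabla g_i$ is constant on each segment in $S\cap Z(g_i)$.
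\end{enumerate}
\end{enumerate}
\end{main}

\begin{proof}
(a) By Theorem \ref{exact}, it suffices to show that each of (2) and (3) implies (4) when $g_i\ne0$. Sos-quasiconcavity follows from Lemma \ref{kkt}(c) and Proposition \ref{auto}(a),(b). Along a segment in $Z(g_i)$ with direction $v$, we have $(\nabla g_i)^\top v=0$ and $v^\top(\hess g_i)v=0$. In case (2), the points where $g_i$ is strictly quasiconcave form an open set, so there are no such segments near $S$. In case (3), the Hessian is negative semidefinite near $S$. Hence $(\hess g_i)v=0$ along such segments, and the gradient is constant.

(b) Proposition \ref{duality} shows that (i) implies (ii), and Proposition \ref{necessary} that (ii) implies (iii). If (iii) holds, we are in situation (B) by Proposition \ref{auto}(c), and Theorem \ref{exact} gives (i).
\end{proof}

\begin{cor}\label{smooth}
Let $n\le3$ and $g\in\R[\x]$. If $S(g)$ is compact and convex with nonempty interior and $\nabla g$ has no zero on $Z(g)$, then $g$ has an exact Lasserre relaxation.
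\end{cor}

\begin{proof}
The compact algebraic set $Z(g)$ contains no line and hence no segment. Apply Main Theorem \ref{mainthm}(b).
\end{proof}

\begin{ex}
Let $n=3$ and $g:=4(1+X_1^2)-(1+X_1^2+X_2^2+X_3^2)^2$. As a function, $g$ is a smooth positive multiple of $2\sqrt{1+x_1^2}-1-\|x\|^2$, which is concave and positive at $0$. So Corollary \ref{smooth} applies. However, $g$ is not concave near $0\in S(g)$ and not strictly quasiconcave at $(0,1,0)\in Z(g)$. The theorem of \cite{ks1} therefore does not apply.

The regular tuple $\g:=(X_3^2-X_1^2-X_2^2,\,X_3-1,\,2-X_3)$ defines a truncated circular cone. This is a spectrahedron, so all its faces are exposed. Since $\nabla g_1$ varies along the rulings, neither $\gh$ nor $\g$ has an exact Lasserre relaxation.
\end{ex}

\begin{ex}\label{products}
Let $n=3$, $p:=X_1+X_2$ and $q:=X_1-X_2$. The binary form $p^4+p^2q^2$ has positive definite Hessian on $\R_{\ge0}^2\setminus\{0\}$. So for small $\ep>0$, the form $\ph:=p^4+p^2q^2-\ep q^4$ is convex and nonnegative on $\R_{\ge0}^2$. For small $r>0$, the tuple
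\[\g:=(X_3-\ph,\ X_1,\ X_2,\ r^2-X_1^2-X_2^2-X_3^2)\]
is regular, and its members are concave on the convex body $S(\g)$. Condition (iii) follows as in case (3) above, so $\gh$ has an exact Lasserre relaxation.

Suppose that $X_3\in M(\g)$. Substituting $\ph$ for $X_3$ gives
\[\ph=\si_0+\si_1X_1+\si_2X_2+\si_3(r^2-X_1^2-X_2^2-\ph^2)\]
with sos $\si_j$. The lowest homogeneous parts of the nonzero summands are nonnegative on $\R_{\ge0}^2$ and cannot cancel. Those of $\si_1X_1$ and $\si_2X_2$ have odd degree. Hence $\ph$ is sos, although $\ph(1,-1)<0$. So $\g$ has no exact Lasserre relaxation. Thus the products are needed in Main Theorem \ref{mainthm}(b), and concavity on $S$ alone is not enough in (3).
\end{ex}

\noindent
It remains to show that three is the right bound. The obstruction is a convex polynomial that is nonnegative but not sos. Convex forms of this kind were found by Blekherman \cite{ble} and, explicitly in $272$ variables, by Saunderson \cite{sau}. For our purpose we need the following auxiliary polynomial, with a lower bound on its Hessian.

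\begin{lem}\label{poly}
There are $\si\in\R[Y]$ of degree $6$ and $\kappa,c>0$ such that
\[f:=Y^{14}+2XY^8+X^2\si+\kappa X^4\]
is not sos and satisfies, for all $(x,y)\in\R^2$,
\begin{equation}\label{hessf}
\hess f(x,y)\succeq c\diag\big(1+y^6+x^2,\ y^{12}+x^2(1+y^4)\big).
\end{equation}
\end{lem}

\begin{proof}
Define $s\in\R[Y]$ by $s''=(6Y^2-6Y+1)^2+\frac1{20}$ and $s(1)=s'(1)=0$. Then $s>0$ on $\R\setminus\{1\}$, and $s(0)=\frac18$, $s'(0)=-\frac14$, $s''(0)=\frac{21}{20}$. Put $N:=10^4$ and $\si:=Ns+\frac78Y^2$.

For a direction $(p,q)\in\R^2$, write $\xi:=xq$ and $\eta:=y^6q$. The second derivative of $f$ at $(x,y)$ in this direction is
\[(2\si+12\kappa x^2)p^2+4\si'p\xi+\si''\xi^2+32yp\eta+112\xi\eta+182\eta^2.\]
Since $|32yp\eta|\le\frac32y^2p^2+171\eta^2$ and $|112\xi\eta|\le314\xi^2+10\eta^2$, it is at least
\[\Big[\big(2Ns+\tfrac14y^2\big)p^2+4\si'p\xi+(\si''-314)\xi^2\Big]+\eta^2+12\kappa x^2p^2.\]
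In the bracket, the coefficients of $p^2$ and $\xi^2$ are everywhere positive polynomials in $y$ of degrees $6$ and $4$. At $y=0$, the bracket is at least $\frac N4(p-2\xi)^2+(\frac N{20}-314)\xi^2$. It is therefore uniformly positive definite in $(p,\xi)$ on some interval $|y|\le\de$ with $\de>0$. For $|y|\ge\de$, we have $|4\si'(y)|\le By^6$ with a constant $B$, and hence
\[|4\si'p\xi|\le B|xp\eta|\le\tfrac12\eta^2+\tfrac12B^2x^2p^2.\]
With $\kappa:=1+B^2$, we get \eqref{hessf} in both ranges.

Suppose that $f=\sum_jq_j^2$. The exponents of the $q_j$ lie in half the Newton polygon of $f$ \cite{rez}, which is the triangle with vertices $(1,0)$, $(2,0)$ and $(0,7)$. So $q_j=\al_jY^7+Xr_j+\be_jX^2$ with $\al_j,\be_j\in\R$ and $r_j\in\R[Y]_3$. Comparing coefficients of $1$, $X$ and $X^2$ gives
\[\sum_j\al_j^2=1,\qquad\sum_j\al_jr_j=Y,\qquad\sum_jr_j^2+2Y^7\sum_j\al_j\be_j=\si.\]
For degree reasons, $\sum_jr_j^2=\si$. The Cauchy--Schwarz inequality now yields $1\le\si(1)=\frac78$, which is absurd.
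\end{proof}

\begin{thm}\label{four}
For each $n\ge4$, there is $g\in\R[\x]$ such that $S(g)$ is compact and convex with nonempty interior, $g$ is concave on a neighborhood of $S(g)$, $\nabla g$ has no zero on $Z(g)$, and $g$ has no exact Lasserre relaxation.
\end{thm}

\begin{proof}
Write $X,Y,T,W$ for $X_1,\dots,X_4$. With $f$ and $\si=\sum_{j=0}^6s_jY^j$ from Lemma \ref{poly}, put
\[H:=T^{28}f\Big(\frac X{T^7},\frac Y{T^2}\Big)=Y^{14}+2T^5XY^8+X^2\sum_{j=0}^6s_jY^jT^{14-2j}+\kappa X^4.\]
Since $f$ is convex and vanishes at $0$ together with its gradient, we have $f\ge0$ and $H\ge0$. By \eqref{hessf} for $t\ne0$, and by continuity for $t=0$, the Hessian of $H$ with respect to $(X,Y)$ is at least $c\diag(D_1,D_2)$, where
\[D_1:=X^2+(TY^3)^2\qquad\text{and}\qquad D_2:=(Y^6)^2+(XT^5)^2+(XTY^2)^2.\]
Each monomial of $\partial_X\partial_TH$ is a multiple of $X$ or $TY^3$ by a nonconstant monomial. Likewise, each monomial of $\partial_Y\partial_TH$ is such a multiple of $Y^6$, $XT^5$ or $XTY^2$. Near the origin, we therefore have
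\[(\partial_X\partial_TH)^2\le\tfrac c2D_1,\qquad(\partial_Y\partial_TH)^2\le\tfrac c2D_2,\qquad|\partial_T^2H|\le1.\]
Hence $\ph:=T^2+H$ is convex near the origin. For $|t|\le1$, the value $H(x,y,t)$ differs from $y^{14}+\kappa x^4$ by at most a constant times $|t|(1+y^{14}+x^4)$. So the sets $\{\ph\le r^2\}$ shrink to the origin as $r\to0$. For small $r>0$, the polynomial
\[g:=r^2-\ph-W^2-X_5^2-\dots-X_n^2\]
is thus concave on an open ball containing $S(g)$, and $g(0)>0$. This gives all assertions but the last.

Suppose that $S_d(g)=S(g)$. For $0<\ta<r$, put $w:=\sqrt{r^2-\ta^2}$. The polynomial $2(r^2-wW-\ta T)$ is nonnegative on $S(g)$, since $W^2+T^2\le r^2$ there. It lies in $M_d(g)$ by Proposition \ref{duality}. Substitute
\[\Big(\ta^7X,\ \ta^2Y,\ \ta,\ w-\frac{\ta^{28}}{2w}W,\ 0,\dots,0\Big)\]
for $\x$ in a representation and divide by $\ta^{28}$. The result is
\[W=\si_{0,\ta}+\si_{1,\ta}\Big(W-f-\frac{\ta^{28}}{4w^2}W^2\Big)\]
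with sos $\si_{0,\ta},\si_{1,\ta}\in\R[X,Y,W]_d$. For small $\ta$, the bracket is at least $1$ on a fixed ball around $(0,0,2)$. So $\si_{0,\ta}$ and $\si_{1,\ta}$ stay bounded on this ball as $\ta\to0$, and hence in $\R[X,Y,W]_d$. The cone of sos polynomials in this space is closed. Along a subsequence, we get $W=\si_0+\si_1(W-f)$ with sos $\si_0$ and $\si_1$. Substituting $f$ for $W$ shows that $f$ is sos, contrary to Lemma \ref{poly}.
\end{proof}

\noindent
In Theorem \ref{four}, $M(g)$ is Archimedean by Theorem \ref{putinar}, and $Z(g)$ contains no segment. So the number three cannot be increased in either part of Main Theorem \ref{mainthm}, nor in Corollary \ref{smooth}.

\end{document}
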